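\documentclass[reqno,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\frg}{\mathfrak g}
\newcommand{\ttG}{\mathtt G}
\newcommand{\sfw}{\mathsf w}
\newcommand{\sfd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
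\renewcommand{\d}{\mathrm d}

\title{Gaussian-generated Wasserstein diffusions: Varadhan's formula,
the Sobolev-to-Lipschitz property, and a transition at dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the diffusion on the Wasserstein space $\cP_2(\R^d)$ whose Dirichlet form integrates the squared Otto gradient against the law of a Gaussian-generated random measure. For every such law and every $d$, we show that the intrinsic metric is the Wasserstein distance, that Varadhan's formula holds for open sets, and that small-time paths obey a Schilder theorem with the Benamou--Brenier action.

The main result is the Sobolev-to-Lipschitz property, which extends Varadhan's formula to all Borel sets. We prove it for weakly differentiable Gaussian fields with at least two parameters, and for random measures whose density has finite mean square. Both classes contain examples in every dimension.

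For the occupation measure of Brownian motion the property holds if $d\le7$ and fails if $d\ge9$. In the latter case the diffusion is the occupation measure of the solution to the stochastic heat equation.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Brownian motion in $\R^d$ encodes the Euclidean distance. In analytic terms, every Sobolev function with $|\nabla u|\le1$ almost everywhere has a $1$-Lipschitz representative. In probabilistic terms, the chance of moving from an open set $A$ to an open set $B$ in a short time $t$ is $\exp(-(\operatorname{dist}(A,B)^2+o(1))/2t)$. The first statement is the \emph{Sobolev-to-Lipschitz property}, one of the axioms linking Dirichlet forms to metric measure geometry \cite{AGS15}. The second is \emph{Varadhan's formula}. The theorem of Hino and Ram\'irez \cite{HR03} relates the two for general local Dirichlet forms.

On the Wasserstein space $(\cP_2(\R^d),\sfw_2)$, Otto's calculus assigns a gradient to every cylinder function:
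\begin{equation}\label{eq:cyl}
u(\mu)=\psi\Big(\int\varphi_1\,\d\mu,\dots,\int\varphi_N\,\d\mu\Big),
\qquad
\nabla u(\mu)=\sum_{i=1}^N\partial_i\psi(\cdots)\,\nabla\varphi_i\in L^2(\mu;\R^d),
\end{equation}
where $\psi$ and the $\varphi_i$ are of class $C^1_b$. A probability measure $\ttG$ on $\cP_2(\R^d)$ then gives the energy
\begin{equation}\label{eq:form}
\cE(u)=\frac12\int|\nabla u|^2\,\d\ttG,\qquad |\nabla u|(\mu):=\|\nabla u(\mu)\|_{L^2(\mu)}.
\end{equation}
There is no volume measure to play the role of $\ttG$. A basic problem is to choose $\ttG$ so that the diffusion of $\cE$ encodes $\sfw_2$ in the two senses above.

In dimension one, von Renesse and Sturm \cite{vRS09} constructed a diffusion whose intrinsic metric is $\sfw_2$, and Konarovskyi and von Renesse \cite{KvR19} proved a Varadhan formula for a coalescing particle model. In higher dimension, diffusions were constructed by Dello Schiavo \cite{DS22} for the Dirichlet--Ferguson measure and by Sturm \cite{St24} for the entropic measure. The Rademacher theorems of \cite{DS20,FSS23} show that Lipschitz functions are Sobolev, which yields the upper bound in Varadhan's formula. For $d\ge2$ we know of no fully supported $\ttG$ for which the converse implication, or the matching lower bound, had been established.

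\subsubsection*{Laws of Gaussian-generated random measures}

Let $(Q,\M)$ be a nonatomic standard probability space of \emph{labels}, let $\cH=L^2(Q,\M;\R^d)$, and let $\iota(X)=X_\sharp\M$ be the law map. Pinzi and Savar\'e \cite{PS25} call
\[
\ttG=\iota_\sharp\frg,\qquad \frg\ \text{a nondegenerate Gaussian measure on }\cH,
\]
a \emph{law of Gaussian-generated random measures} (LGGRM). They solve the Monge problem on $\cP_2(\R^d)$ for large classes of such laws. Beiglb\"ock, Pammer and Schrott \cite{BPS25} do so for the law of the Brownian occupation measure.

Two further directions are proposed in \cite{PS25}. The $L^p$ theory has since been developed in \cite{Pi26}. The other is the Dirichlet form of an LGGRM. Ren and Wang \cite{RW24} had shown that this form is closable, generates a diffusion $(\mu_t)$, and satisfies a logarithmic Sobolev inequality; see also \cite{GW26}. Here we determine its metric content:
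\begin{quote}\em
in every dimension there are explicit LGGRM for which the Sobolev functions with $|\nabla u|\le1$ are exactly the $1$-Lipschitz functions on $(\cP_2(\R^d),\sfw_2)$.
\end{quote}
All Gaussian measures below are centered. Our results are the following.
\begin{enumerate}
\item For \emph{every} LGGRM the intrinsic metric is $\sfw_2$, and Varadhan's formula holds for open sets. The probability of following a given curve in small time is governed by its Benamou--Brenier action (Theorem \ref{thm:varadhan}).
\item The Sobolev-to-Lipschitz property, and hence Varadhan's formula for all Borel sets, holds under each of the following conditions (Theorem \ref{thm:main}).
\begin{enumerate}
\item[(S)] $Q=(0,1)^k$ with $k\ge2$ and Lebesgue measure, $\frg$ is concentrated on $W^{1,2}(Q;\R^d)$, and its support in that space contains $C_c^\infty(Q;\R^d)$.
\item[(B)] $\ttG$-a.e.\ $\mu$ has a density $\rho_\mu$, and $\int\|\rho_\mu\|^2_{L^2(\R^d)}\,\d\ttG(\mu)<\infty$.
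\item[(W)] $Q=(0,1)$ with Lebesgue measure, $\frg$ is the Wiener measure, and $d\le7$.
\end{enumerate}
Conditions (S) and (B) cover the families of multidimensional examples in \cite[Section 6.3]{PS25}.
\item For the Wiener measure with $d\ge9$ both properties fail, and $(\mu_t)$ is the occupation measure of the solution to the stochastic heat equation (Theorem \ref{thm:nine}).
\end{enumerate}
We leave open the Wiener measure in dimension $d=8$, and whether absolute continuity alone can replace (B).

\subsubsection*{Forgetting the labels}

A Sobolev function $u$ with $|\nabla u|\le1$ lifts to a function on $\cH$ which agrees $\frg$-a.e.\ with a $1$-Lipschitz function $\Phi$. This simple observation is enough for the first result.

The difficulty in the second is that $\Phi$ need not be law invariant. Rearranging the labels usually turns $\frg$ into a singular measure, so the almost everywhere identity $\Phi=u\circ\iota$ says nothing about rearrangements. In fact $\iota$ may be injective on a set of full measure. We must show that the labels can be exchanged at no cost, and each of the three conditions provides its own mechanism.

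Under (S) we stir the labels by incompressible flows, and approximate permutations by such flows as in \cite{BG03}. Under (B) we send two groups of labels through each other with cancelling fluxes, which we control by Berman's Fourier method \cite{Ber69}. Under (W) we reverse a loop of the path at a double point. Paths with double points are negligible when $d\ge4$, but they carry a measure of finite energy up to $d=7$. The threshold $8$ is the one that Mueller and Tribe \cite{MT02} found for simultaneous double points of a random string; we do not use their results.

\subsubsection*{Plan of the paper}
Section \ref{sec:prel} collects the known results that we use. Section \ref{sec:lift} constructs the Lipschitz lifting and derives the small-time asymptotics. Section \ref{sec:stl} proves the Sobolev-to-Lipschitz property. Section \ref{sec:nine} treats Brownian motion in high dimension, and Section \ref{sec:ex} lists examples.

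\section{Notation and preliminary results}\label{sec:prel}

\begin{center}\small
\begin{tabular}{ll}
$\cH$, $\|\cdot\|$, $\la\cdot,\cdot\ra$ & the space $L^2(Q,\M;\R^d)$, its norm and its scalar product;\\
$\iota$, $\hat u=u\circ\iota$ & the law map, and the lifting of a function on $\cP_2(\R^d)$;\\
$\frg$, $\ttG=\iota_\sharp\frg$ & a centered nondegenerate Gaussian measure on $\cH$, and its LGGRM;\\
$\W$, $\D$ & the Sobolev spaces on $(\cH,\frg)$ and on $(\cP_2(\R^d),\ttG)$;\\
$T_X$ & the closure in $\cH$ of $\{\nabla\varphi\circ X:\varphi\in C^1_b(\R^d)\}$;\\
$S_A$, $\hat S_A$ & the supports of $\ttG$ restricted to $A$ and of $\frg$ restricted to $\iota^{-1}(A)$;\\
$|\dot\nu_t|$ & the metric derivative of a curve in $\cP_2(\R^d)$.
\end{tabular}
\end{center}

\subsection{Lagrangian representations and Gaussian measures}

The map $\iota$ is $1$-Lipschitz and onto. By \cite[Section 2.3]{PS25},
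\begin{equation}\label{eq:orbit}
\sfw_2(\iota(X),\nu)=\inf\big\{\|X-Y\|:\iota(Y)=\nu\big\}\qquad\text{for all }X\in\cH,\ \nu\in\cP_2(\R^d).
\end{equation}
Both $\frg$ and $\ttG$ have full support.

Let $(e_n)$ be an orthonormal eigenbasis of the covariance of $\frg$, with eigenvalues $\lambda_n>0$. Let $\Pi_m$ be the orthogonal projection onto $E_m=\operatorname{span}(e_1,\dots,e_m)$. The union of the $E_m$ is dense in the Cameron--Martin space, and translations by its elements preserve $\frg$-null sets.

We denote by $\W\subset L^2(\frg)$ the completion of $C_b^1(\cH)$ for the norm $\|F\|_\W^2=\int(F^2+\|DF\|^2)\,\d\frg$, where $DF$ is the gradient in $\cH$. We use the following standard facts \cite{Bog98,DP06}.
\begin{itemize}
\item $\W$ contains the bounded Lipschitz functions, and $\big\||F|\big\|_\W\le\|F\|_\W$.
\item $\Pi_mDF$ is the weak gradient of $F$ on almost every slice parallel to $E_m$.
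\item The semigroup $e^{\tau L}$ of the form $\int\|DF\|^2\d\frg$ is that of independent Ornstein--Uhlenbeck processes in the coordinates $\la X,e_n\ra$, with correlations $e^{-\tau/\lambda_n}$.
\end{itemize}

\subsection{The Wasserstein Dirichlet form}

If $u$ is a cylinder function, then $\hat u\in C^1_b(\cH)$ and $D\hat u(X)=\nabla u(\iota(X))\circ X$. Thus $u\mapsto\hat u$ is an isometry into $\W$ for the norm $(\|u\|^2_{L^2(\ttG)}+2\cE(u))^{1/2}$, and \eqref{eq:form} is closable. Let $\D$ be the domain of its closure. Passing to almost everywhere convergent subsequences, we see that every $u\in\D$ has a function $|\nabla u|\in L^2(\ttG)$ such that
\begin{equation}\label{eq:horizontal}
D\hat u(X)\in T_X,\qquad\|D\hat u(X)\|=|\nabla u|(\iota(X))\qquad\text{for $\frg$-a.e.\ }X.
\end{equation}
By the chain rule, $(\cE,\D)$ is a conservative local Dirichlet form with square field $|\nabla u|^2$.

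A \emph{test plan} is a probability measure $\pi$ on absolutely continuous curves $\nu:[0,1]\to\cP_2(\R^d)$ such that $\iint|\dot\nu_t|^2\,\d t\,\d\pi<\infty$ and, for some constant $C$, every time marginal of $\pi$ is at most $C\ttG$.

\begin{theorem}[\cite{AGS13,FSS23}]\label{thm:FSS}
Let $u\in L^2(\ttG)$ be Borel and let $\Lambda\ge0$. Suppose that for every test plan $\pi$
\[
|u(\nu_1)-u(\nu_0)|\le\Lambda\int_0^1|\dot\nu_t|\,\d t\qquad\text{for $\pi$-a.e.\ }\nu .
\]
Then $u\in\D$ and $|\nabla u|\le\Lambda$. In particular this holds if $u$ is $\Lambda$-Lipschitz.
\end{theorem}

Indeed, by \cite{AGS13} such a function belongs to the metric Sobolev space, with minimal relaxed gradient at most $\Lambda$. By \cite{FSS23} there are cylinder functions $u_n\to u$ in $L^2(\ttG)$ for which $|\nabla u_n|$ converges in $L^2(\ttG)$ to that gradient. Weak compactness in $\W$ gives the statement.

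The form is quasi-regular \cite{RS95,RW24}, so it is associated with a reversible diffusion $(\mu_t)$. We write $P_t$ for its semigroup, and $\PP$ for its law when $\mu_0$ is distributed according to $\ttG$.

\subsection{Small-time asymptotics of local Dirichlet forms}

\begin{theorem}[{\cite[Theorems 1.1--1.3]{HR03}}]\label{thm:HR}
Let $A,B$ be Borel sets of positive measure. There is an a.e.\ largest function $\sfd_A\ge0$ which vanishes a.e.\ on $A$ and satisfies $\sfd_A\wedge N\in\D$ and $|\nabla(\sfd_A\wedge N)|\le1$ for all $N$. With $\sfd(A,B)=\operatorname{ess\,inf}_B\sfd_A$,
\[
\lim_{t\downarrow0}t\log\PP(\mu_0\in A,\ \mu_t\in B)=-\tfrac12\sfd(A,B)^2 .
\]
If $\sfd_A$ is finite a.e., then $-t\log P_t1_A\to\frac12\sfd_A^2$ in $\ttG$-measure as $t\downarrow0$.
\end{theorem}

We also use two standard estimates. The Davies--Gaffney bound is
\begin{equation}\label{eq:DG}
\|1_AP_t1_B\|_{L^2\to L^2}\le e^{-\sfd(A,B)^2/2t}.
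\end{equation}
The Lyons--Zheng decomposition \cite[Section 5.7]{FOT11} and the exponential martingale inequality give, for bounded $1$-Lipschitz $u$,
\begin{equation}\label{eq:LZ}
\PP\Big(\sup_{t\le T}|u(\mu_t)-u(\mu_0)|\ge a\Big)\le4e^{-a^2/8T}.
\end{equation}

\section{Lipschitz liftings and small-time asymptotics}\label{sec:lift}

In this section $\ttG$ is an arbitrary LGGRM.

\subsection{The Lipschitz lifting}

The first assertion below is a version of a classical fact about Gaussian spaces \cite{ES93}.

\begin{lemma}[Lipschitz lifting]\label{le:lift}
Let $u\in\D$ with $|\nabla u|\le1$. There is a unique $1$-Lipschitz function $\Phi:\cH\to\R$ equal to $\hat u$ $\frg$-a.e. If $h:[0,T]\to E_m$ is a $C^1$ curve, then for $\frg$-a.e.\ $X$
\begin{equation}\label{eq:FTC}
\Phi(X+h_T)-\Phi(X+h_0)=\int_0^T\la D\hat u(X+h_t),\dot h_t\ra\,\d t,
\end{equation}
and for a.e.\ $t$ the vector $D\hat u(X+h_t)$ lies in the unit ball of $T_{X+h_t}$.
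\end{lemma}

\begin{proof}
The conditional expectation of $\hat u$ given $\Pi_m$ is a Sobolev function on $E_m$. Its gradient is the conditional expectation of $\Pi_mD\hat u$, so it has a $1$-Lipschitz version $f_m$. By martingale convergence $f_m\circ\Pi_m\to\hat u$ a.e., hence on a dense set. These functions are all $1$-Lipschitz, so they converge everywhere to a $1$-Lipschitz function $\Phi$. It is unique because $\frg$ has full support.

Apply Rademacher's theorem on the slices parallel to $E_m$. There is a Borel null set $N$ such that for $X\notin N$ property \eqref{eq:horizontal} holds, $\|D\hat u(X)\|\le1$, and $E_m\ni y\mapsto\Phi(X+y)$ is differentiable at $0$ with gradient $\Pi_mD\hat u(X)$. Each set $N-h_t$ is null. By Fubini's theorem, for a.e.\ $X$ we have $X+h_t\notin N$ for a.e.\ $t$. It remains to integrate the derivative of the Lipschitz function $t\mapsto\Phi(X+h_t)$.
\end{proof}

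As a consequence, for every Borel set $A$ of positive measure,
\begin{equation}\label{eq:sandwich}
\sfw_2(\iota(X),S_A)\le\sfd_A(\iota(X))\le\operatorname{dist}(X,\hat S_A)\qquad\text{for $\frg$-a.e.\ }X.
\end{equation}
The first inequality follows from Theorem \ref{thm:FSS} and the maximality of $\sfd_A$. For the second, the Lipschitz lifting of $\sfd_A\wedge N$ vanishes a.e.\ on $\iota^{-1}(A)$, and therefore everywhere on $\hat S_A$.

\subsection{The theorems of Varadhan and Schilder}

For a continuous curve $\nu:[0,1]\to\cP_2(\R^d)$ we set
\[
\cA(\nu)=\sup_{0=t_0<\dots<t_N=1}\ \sum_{i=1}^N\frac{\sfw_2^2(\nu_{t_{i-1}},\nu_{t_i})}{2(t_i-t_{i-1})}.
\]
This is the Benamou--Brenier action: the least value of $\frac12\iint|v_t|^2\,\d\nu_t\,\d t$ over the fields $v$ with $\partial_t\nu_t+\operatorname{div}(v_t\nu_t)=0$ \cite[Theorem 8.3.1]{AGS08}.

\begin{theorem}[Small-time asymptotics for every LGGRM]\label{thm:varadhan}
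\
\begin{enumerate}
\item $\sfw_2(\mu,\nu)=\sup\{u(\mu)-u(\nu):u\in\D\text{ continuous},\ |\nabla u|\le1\}$ for all $\mu,\nu$.
\item For all nonempty open sets $A,B$,
\[
\lim_{t\downarrow0}t\log\PP(\mu_0\in A,\ \mu_t\in B)=-\tfrac12\sfw_2(A,B)^2 .
\]
\item For a continuous curve $\nu$, let $p_{\eps,\delta}=\PP\big(\sup_{t\in[0,1]}\sfw_2(\mu_{\eps t},\nu_t)<\delta\big)$. Then
\[
\lim_{\delta\downarrow0}\liminf_{\eps\downarrow0}\eps\log p_{\eps,\delta}
=\lim_{\delta\downarrow0}\limsup_{\eps\downarrow0}\eps\log p_{\eps,\delta}=-\cA(\nu).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Claim 1.} If $u$ is continuous then $\hat u=\Phi$ everywhere, so $u$ is $1$-Lipschitz by \eqref{eq:orbit}. The supremum is attained by $u=\sfw_2(\cdot,\nu)$.

\smallskip\noindent\underline{Claim 2.} If $A$ is open, then $S_A$ and $\hat S_A$ are the closures of $A$ and $\iota^{-1}(A)$. By \eqref{eq:orbit} the two bounds in \eqref{eq:sandwich} coincide, so $\sfd_A=\sfw_2(\cdot,A)$. Now apply Theorem \ref{thm:HR}.

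\smallskip\noindent\underline{Claim 3.} Given a partition, set $w_i=\sfw_2(\nu_{t_{i-1}},\nu_{t_i})$. The Markov property and \eqref{eq:DG} give
\[
\eps\log p_{\eps,\delta}\le-\sum_i\frac{(w_i-2\delta)_+^2}{2(t_i-t_{i-1})},
\]
which proves the upper bound.

For the lower bound, assume $\cA(\nu)<\infty$ and fix $\delta$. Take a uniform partition with $N$ steps of length $\Delta$. Choose $\Delta$ so small that $\delta^2/32\Delta>\cA(\nu)+1$ and $\sfw_2(\nu_t,\nu_{t_i})\le\delta/4$ on $[t_i,t_{i+1}]$. Let $B_i$ be the open ball of radius $r\le\delta/4$ about $\nu_{t_i}$. Applying \eqref{eq:LZ} to $\sfw_2(\cdot,\nu_{t_i})\wedge\delta$ on each interval, we get
\[
p_{\eps,\delta}\ge\PP(\mu_{\eps t_i}\in B_i\text{ for all }i)-4Ne^{-\delta^2/32\eps\Delta}.
\]
Since $r$ is arbitrarily small, it is enough to prove
\begin{equation}\label{eq:multi}
\liminf_{\eps\downarrow0}\eps\log\PP(\mu_{\eps t_i}\in B_i\text{ for all }i)\ge-\sum_i\frac{(w_i+2r)^2}{2\Delta}.
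\end{equation}

Fix a sequence $\eps\downarrow0$ realizing the lower limit. We choose sets $A_i\subset B_i$ of positive measure backwards, starting from $A_N=B_N$. Given $A_i$, pick $X\in\hat S_{A_i}$. By \eqref{eq:orbit}, the open set $\{X'\in\iota^{-1}(B_{i-1}):\|X'-X\|<w_i+2r\}$ is not empty. By \eqref{eq:sandwich}, $\sfd_{A_i}<w_i+2r$ on a subset of $B_{i-1}$ of positive measure.

Theorem \ref{thm:HR} and Egorov's theorem now give a subsequence and a set $A_{i-1}\subset B_{i-1}$ of positive measure on which, uniformly,
\[
P_{\eps\Delta}1_{A_i}\ge\exp\Big(-\frac{(w_i+2r)^2+o(1)}{2\eps\Delta}\Big).
\]
By the Markov property, the probability in \eqref{eq:multi} is at least $\ttG(A_0)$ times the product of these bounds.
\end{proof}

\section{The Sobolev-to-Lipschitz property}\label{sec:stl}

\begin{theorem}[Sobolev functions with bounded gradient are Lipschitz]\label{thm:main}
Let $d\ge1$ and let $\ttG$ be an LGGRM satisfying one of the conditions {\rm(S)}, {\rm(B)}, {\rm(W)}. Then every $u\in\D$ with $|\nabla u|\le1$ agrees $\ttG$-a.e.\ with a $1$-Lipschitz function on $(\cP_2(\R^d),\sfw_2)$.
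\end{theorem}

\begin{corollary}[Varadhan's formula for Borel sets]\label{cor:borel}
Under the same assumptions, for all Borel sets $A,B$ of positive measure,
\begin{equation}\label{eq:borel}
\lim_{t\downarrow0}t\log\PP(\mu_0\in A,\ \mu_t\in B)=-\tfrac12\sfw_2(S_A,S_B)^2 .
\end{equation}
\end{corollary}

\begin{proof}
The Lipschitz representative of $\sfd_A\wedge N$ vanishes on $S_A$. Together with \eqref{eq:sandwich}, this gives $\sfd_A=\sfw_2(\cdot,S_A)$. Apply Theorem \ref{thm:HR}.
\end{proof}

The rest of the section proves Theorem \ref{thm:main}. By truncation we may assume that $u$ is bounded. Let $\Phi$ be its Lipschitz lifting.

\subsection{Reduction to the exchange of two cells}

Let $(\cQ_n)$ be a refining sequence of finite partitions of $Q$, each into cells of equal measure, which generates the $\sigma$-algebra up to null sets. When $Q$ is a cube we take the dyadic partitions. A \emph{step function} is an element of $\cH$ which is constant on the cells of some $\cQ_n$.

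\begin{lemma}\label{le:swap}
Suppose that $\Phi(Y)=\Phi(Y')$ whenever $Y$ is a step function on $\cQ_n$ and $Y'$ is obtained by exchanging its values on two cells of $\cQ_n$. Then $\Phi=v\circ\iota$ for a $1$-Lipschitz function $v$, and $u=v$ $\ttG$-a.e. For dyadic partitions it is enough to consider adjacent cells.
\end{lemma}

\begin{proof}
The exchanges in question generate all permutations of the cells. Let $Y,Z$ be step functions on $\cQ_n$. By Birkhoff's theorem, some permutation $Z'$ of $Z$ satisfies $\|Y-Z'\|=\sfw_2(\iota(Y),\iota(Z))$. Hence
\[
|\Phi(Y)-\Phi(Z)|\le\sfw_2(\iota(Y),\iota(Z)).
\]
By density this inequality holds on all of $\cH$.
\end{proof}

\subsection{Weakly differentiable fields: incompressible stirring}

\begin{proof}[Proof of Theorem \ref{thm:main} under {\rm(S)}]
Let $w\in C_c^\infty(Q;\R^k)$ be divergence free, with flow $\chi_t$. For $Z\in W^{1,2}(Q;\R^d)$ write $\partial_wZ=\sum_jw_j\partial_jZ$. For every $\varphi\in C_b^1(\R^d)$,
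\[
\la\nabla\varphi\circ Z,\partial_wZ\ra=\int_Qw\cdot\nabla(\varphi\circ Z)\,\d q=0,
\]
so $\partial_wZ$ is orthogonal to $T_Z$. For $y\in E_m$, Lemma \ref{le:lift} applied to $h_s=sy$ therefore gives
\begin{equation}\label{eq:stir}
|\Phi(X+y)-\Phi(X)|\le\int_0^1\|y-\partial_w(X+sy)\|\,\d s\qquad\text{for $\frg$-a.e.\ }X.
\end{equation}
Both sides are continuous in $(X,y)$ for the norm of $W^{1,2}$. The support of $\frg$ in $W^{1,2}$ is the closure of $\bigcup_mE_m$ in that norm. Hence \eqref{eq:stir} holds for all $X,y$ in the support, and in particular for all $X,y\in C_c^\infty$.

Let $Y\in C_c^\infty$ and $Y_t=Y\circ\chi_t$, so that $\dot Y_t=\partial_wY_t$. Apply \eqref{eq:stir} with $X=Y_t$, $y=Y_{t+\delta}-Y_t$, and $\delta w$ in place of $w$. We obtain $|\Phi(Y_{t+\delta})-\Phi(Y_t)|=O(\delta^2)$, so $\Phi(Y_t)$ is constant. Composition with $\chi_t$ is an isometry of $\cH$, and thus
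\begin{equation}\label{eq:flowinv}
\Phi(Y\circ\chi_t)=\Phi(Y)\qquad\text{for all }Y\in\cH,\ t\in\R .
\end{equation}

Now consider two adjacent dyadic cubes of side $\ell$. In suitable coordinates their union is $\{|q_1|<\ell,\ |q_2|<\ell/2\}\times C$, where $C$ is a $(k-2)$-dimensional cube. For a large even integer $p$, let
\[
N(q_1,q_2)=\big((q_1/\ell)^p+(2q_2/\ell)^p\big)^{1/p}.
\]
The planar Hamiltonian field of $N^2$ is odd and homogeneous of degree one. All its nontrivial orbits therefore have the same period, and the flow over half a period is $(q_1,q_2)\mapsto-(q_1,q_2)$.

Multiply this field by $a(N)\,b(q_3,\dots,q_k)$, with cutoffs $a\in C_c^\infty((0,1))$ and $b\in C_c^\infty(C)$. The result is smooth, divergence free, and supported in the two cubes. For suitable $p,a,b$, its flow over half a period exchanges the two cubes outside a set of arbitrarily small measure. By \eqref{eq:flowinv} and continuity, $\Phi$ satisfies the hypothesis of Lemma \ref{le:swap}.
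\end{proof}

\subsection{Square integrable densities: cancellation of fluxes}

Let $\kappa$ be a probability measure on $Q\times\R^d\times\R^d$ with first marginal $\M$. We think of its variables $(q,y,z)$ as a label, a shift and a velocity. When $z$ is bounded, we define the \emph{flux}
\[
J_\kappa(X)=\int z\,\delta_{X(q)+y}\,\d\kappa(q,y,z),
\]
a vector measure on $\R^d$. We write $\|J\|_{\rm TV}$ for its total variation. We say that $\kappa_n\to\kappa$ \emph{stably} if the integrals converge for all bounded functions that are measurable in $q$ and continuous in $(y,z)$.

\begin{lemma}[Continuity of fluxes]\label{le:flux}
Assume {\rm(B)}. Let $\kappa_n\to\kappa$ stably, with $|z|\le M$ $\kappa_n$-a.e.\ and $\sup_n\int|y|^2\d\kappa_n<\infty$. Then
\[
\int\|J_{\kappa_n}(X)-J_\kappa(X)\|_{\rm TV}\,\d\frg(X)\to0 .
\]
\end{lemma}

\begin{proof}
Take a jointly measurable version of the field $X(q)$ as in \cite[Section 2.4]{PS25}. For a.e.\ $(q,q')$, the vector $X(q)-X(q')$ is centered Gaussian, with some covariance $\Sigma(q,q')$. Denote Fourier transforms by $\mathcal F$ and set
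\begin{equation}\label{eq:berman}
m(\xi):=\int|\mathcal F\mu(\xi)|^2\,\d\ttG(\mu)=\iint e^{-\Sigma(q,q')\xi\cdot\xi/2}\,\d\M(q)\,\d\M(q').
\end{equation}
By Plancherel's theorem, (B) says that $m\in L^1(\R^d)$. Moreover,
\[
\int|\mathcal FJ_\kappa(\xi)|^2\,\d\frg=\iint z\cdot z'\,e^{i\xi\cdot(y-y')}e^{-\Sigma(q,q')\xi\cdot\xi/2}\,\d\kappa\,\d\kappa\le M^2m(\xi),
\]
and the same bound holds for $\kappa_n$.

For fixed $X$ and $\xi$, stable convergence gives $\mathcal FJ_{\kappa_n}(\xi)\to\mathcal FJ_\kappa(\xi)$, and all these terms are bounded by $M$. We apply dominated convergence first in $X$, and then in $\xi$ with the majorant $4M^2m$. It follows that the fluxes have densities which converge in $L^2(\frg\otimes\d x)$. Their variation outside the ball of radius $R$ is at most $C(1+\|X\|^2)/R^2$, uniformly in $n$. Hence the densities also converge in $L^1(\frg\otimes\d x)$.
\end{proof}

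\begin{proof}[Proof of Theorem \ref{thm:main} under {\rm(B)}]
\underline{Step 1: the variation of $\Phi$ is controlled by the flux.}
Let $h:[0,T]\to\cH$ be a $C^1$ curve with $|\dot h_t|\le M$ on $Q$. We claim that for $\frg$-a.e.\ $X$
\begin{equation}\label{eq:fluxbound}
|\Phi(X+h_T)-\Phi(X+h_0)|\le\int_0^T\Big(M\,\big\|(X+h_t)_\sharp(\dot h_t\M)\big\|_{\rm TV}\Big)^{1/2}\d t .
\end{equation}
Apply Lemma \ref{le:lift} to $\Pi_mh$, and let $Z=X+\Pi_mh_t$. Since $D\hat u(Z)$ is in the unit ball of $T_Z$, it equals $v\circ Z$ for some $v$ with $\|v\|_{L^2(\iota(Z))}\le1$. The measure $J=Z_\sharp(\dot h_t\M)$ satisfies $|J|\le M\iota(Z)$. Therefore
\[
|\la D\hat u(Z),\Pi_m\dot h_t\ra|\le\|\Pi_m\dot h_t-\dot h_t\|+\int|v|\,\d|J|
\le\|\Pi_m\dot h_t-\dot h_t\|+(M\|J\|_{\rm TV})^{1/2}.
\]
Integrate in $t$ and let $m\to\infty$. Lemma \ref{le:flux}, applied to the laws of $(q,\Pi_mh_t(q),\dot h_t(q))$, allows us to pass to the limit in $L^1(\frg)$. This proves \eqref{eq:fluxbound}.

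\smallskip\noindent\underline{Step 2: a curve that exchanges two cells.}
Let $Y$ be a step function with values $a$ and $b$ on two cells $A$ and $B$ of the same partition. Let $Y'$ be obtained by exchanging these values, and fix $\eta>0$.

Choose a smooth $1$-periodic curve $\gamma:\R\to\R^d$ such that
\[
\gamma(\tfrac12-s)=\gamma(s),\qquad\big\|\gamma-a1_{[0,1/2)}-b1_{[1/2,1)}\big\|_{L^2(0,1)}\le\eta .
\]
An even mollification of the periodic step function will do. Set $M=\sup|\gamma'|$. Let $\psi$ be a smooth probability density supported in the ball of radius $\eta$.

For $q\in A$ let $\omega_q$ be the uniform law on $[0,\frac12)$, and for $q\in B$ the uniform law on $[\frac12,1)$. Since $\M$ is nonatomic, for large $j$ there are maps $(\theta_j,\zeta_j):A\cup B\to\R\times\R^d$ whose law, conditionally on each cell of $\cQ_j$, is $\omega_q\otimes\psi\,\d x$. For $t\in[0,\frac12]$ define
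\[
h^j_t=\gamma(\theta_j+t)+\zeta_j\ \text{ on }A\cup B,\qquad h^j_t=Y\ \text{ elsewhere}.
\]
Then $\|h^j_0-Y\|\le2\eta$ and $\|h^j_{1/2}-Y'\|\le2\eta$.

\smallskip\noindent\underline{Step 3: the flux almost vanishes.}
The partitions generate, so for each $t$ the laws of $(q,h_t^j(q),\dot h^j_t(q))$ converge stably as $j\to\infty$. The flux of the limit has density
\[
f_{t,X}(x)=\int_{A\cup B}\int\gamma'(s+t)\,\psi\big(x-X(q)-\gamma(s+t)\big)\,\d\omega_q(s)\,\d\M(q).
\]
Since $\M(A)=\M(B)$, for $X=0$ this is a multiple of $\int_0^1\gamma'(s)\psi(x-\gamma(s))\,\d s$. That integral vanishes, because $s\mapsto\frac12-s$ preserves $\gamma$ and changes the sign of $\gamma'$. Hence
\[
\|f_{t,X}\|_{L^1}=\|f_{t,X}-f_{t,0}\|_{L^1}\le M\|\nabla\psi\|_{L^1}\|X\| .
\]
Average \eqref{eq:fluxbound} for $h^j$ over the ball $\{\|X\|<r\}$, which has positive measure. Letting $j\to\infty$ and using Lemma \ref{le:flux}, we obtain
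\[
|\Phi(Y)-\Phi(Y')|\le4\eta+2r+M\big(\|\nabla\psi\|_{L^1}\,r\big)^{1/2}.
\]
Let $r\downarrow0$ and then $\eta\downarrow0$. Lemma \ref{le:swap} concludes the proof.
\end{proof}

\subsection{Brownian motion in dimension at most seven: reversal of loops}

Let $\frg$ be the Wiener measure, and let $p_t$ be the density of Brownian motion at time $t$. For $s<s'$, let $\frg^{s,s'}$ be the law of Brownian motion conditioned on $X(s)=X(s')$. Fix disjoint compact intervals $I,I'\subset(0,1)$, with $I$ to the left of $I'$, and set
\[
\mathfrak m=\int_{I\times I'}p_{s'-s}(0)\,\frg^{s,s'}\,\d s\,\d s'.
\]

\begin{lemma}[Paths with a double point carry finite energy]\label{le:trace}
If $d\le7$, there is a constant $C$ such that $\int|F|\,\d\mathfrak m\le C\|F\|_\W$ for every bounded Lipschitz function $F$ on $\cH$.
\end{lemma}

\begin{proof}
Let $\alpha_\eps(X)=\int_{I\times I'}p_\eps(X(s')-X(s))\,\d s\,\d s'$. Conditioning on $X(s')-X(s)$ shows that $\int|F|\alpha_\eps\,\d\frg\to\int|F|\,\d\mathfrak m$ as $\eps\downarrow0$. It is therefore enough to bound, uniformly in $\eps$, the squared dual norm
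\begin{equation}\label{eq:dual}
\|\alpha_\eps\|_{\W'}^2=\int_0^\infty e^{-\tau}\la\alpha_\eps,e^{\tau L}\alpha_\eps\ra_{L^2(\frg)}\,\d\tau .
\end{equation}
Let $(X_\tau)$ be the stationary Ornstein--Uhlenbeck process. Take $(s,s')$ and $(r,r')$ in $I\times I'$. Let $Z,Z'$ be the first components of $X_0(s')-X_0(s)$ and $X_\tau(r')-X_\tau(r)$. Bounding a Gaussian density by its maximum, we get
\[
\la\alpha_\eps,e^{\tau L}\alpha_\eps\ra_{L^2(\frg)}\le\int_{(I\times I')^2}\big(\det\operatorname{Cov}(Z,Z')\big)^{-d/2}.
\]
The determinant equals $(r'-r)\min_\theta\operatorname{Var}(Z-\theta Z')$.

For the Wiener measure $\lambda_n=\omega_n^{-2}$, where $\omega_n=(n-\frac12)\pi$. Let $f_n,g_n$ be the coefficients of $f=1_{[s,s']}$ and $g=1_{[r,r']}$ in the orthonormal basis $\sqrt2\cos(\omega_nq)$. With $\varrho_n=e^{-\tau\omega_n^2}$,
\[
\operatorname{Var}(Z-\theta Z')=\sum_n\varrho_n(f_n-\theta g_n)^2+\sum_n(1-\varrho_n)(f_n^2+\theta^2g_n^2).
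\]
We bound this from below in two ways, with constants $c>0$ depending only on $I,I'$.

First, it is at least $\frac12\|f-\theta g\|_{L^2}^2\ge c(|s-r|+|s'-r'|)$. This is clear if $|\theta|\ge\frac12$. If $|\theta|<\frac12$, use that $f=g=1$ between $I$ and $I'$.

Second, it is at least $\sum_n(1-\varrho_n)f_n^2$. We have $\frac12\omega_n^2f_n^2=(\sin\omega_ns'-\sin\omega_ns)^2$. This equals $1$ plus cosines whose partial sums over $n$ are bounded uniformly on $I\times I'$. Summation by parts gives $\sum_{n>N}f_n^2\ge c/N$. Taking $N=\lceil\tau^{-1/2}\rceil$, we obtain the lower bound $c\sqrt{\tau\wedge1}$.

Thus \eqref{eq:dual} is at most a constant times
\[
\int_0^\infty e^{-\tau}\int_{(I\times I')^2}\big(|s-r|+|s'-r'|+\sqrt{\tau\wedge1}\big)^{-d/2}\,\d s\,\d s'\,\d r\,\d r'\,\d\tau,
\]
which is finite when $d/2<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} under {\rm(W)}]
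Let $R_{s,s'}$ be the isometry of $\cH$ which replaces $X(q)$ by $X(s+s'-q)$ for $q\in(s,s')$. It preserves $\iota$. It also preserves $\frg^{s,s'}$, since a Brownian loop is reversible.

Take cylinder functions $u_n\to u$ in $\D$. Their liftings are invariant under $R_{s,s'}$, so Lemma \ref{le:trace} gives
\[
\int_{I\times I'}p_{s'-s}(0)\int|\Phi-\Phi\circ R_{s,s'}|\,\d\frg^{s,s'}\,\d s\,\d s'
\le2\int|\Phi-\hat u_n|\,\d\mathfrak m\le2C\|\Phi-\hat u_n\|_\W\to0 .
\]
The Cameron--Martin space of $\frg^{s,s'}$ is $\{h\in W^{1,2}:h(0)=0,\ h(s)=h(s')\}$. It is dense in $\cH$, so $\frg^{s,s'}$ has full support in $\cH$. Hence $\Phi=\Phi\circ R_{s,s'}$ everywhere, for a.e.\ $(s,s')\in I\times I'$. Since $I,I'$ are arbitrary, this holds by continuity for all $s<s'$.

On step functions, reversing the union of two adjacent dyadic cells exchanges their values. We conclude by Lemma \ref{le:swap}.
\end{proof}

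\section{Brownian motion in dimension at least nine}\label{sec:nine}

In this section $\frg$ is the Wiener measure and $d\ge9$. Almost every path belongs to the set $\mathcal S$ of injective continuous paths starting at $0$.

The map $\iota$ is injective on $\mathcal S$. Indeed, two such paths with the same law have the same range. They differ by an increasing homeomorphism of $[0,1]$ which preserves Lebesgue measure, that is, by the identity. We denote by $\mu\mapsto X_\mu$ the Borel inverse of $\iota|_{\mathcal S}$.

\begin{theorem}[The labels are never forgotten]\label{thm:nine}
If $d\ge9$, then $u\mapsto\hat u$ is an isometry of $\D$ onto $\W$. Consequently:
\begin{enumerate}
\item $(\mu_t)$ has the law of $(\iota(X_t))$, where $X_t$ is the stationary solution of
\[
\partial_tX=\tfrac12\partial_q^2X+\dot W,\qquad X_t(0)=0,\quad\partial_qX_t(1)=0,
\]
and $\dot W$ is an $\R^d$-valued space-time white noise;
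\item the Sobolev-to-Lipschitz property and formula \eqref{eq:borel} both fail.
\end{enumerate}
\end{theorem}

We will show that, along almost every curve of a test plan, the particles of $\nu_t$ keep their labels.

\subsection{Recovering a path from its occupation measure}

Fix $\sigma=1/20$ and $\alpha=1/(2+\sigma)\in(\frac13,\frac12)$. For small $r>0$ we use the scales
\[
\tau=r^{2+\sigma},\qquad\delta=r^\sigma,\qquad\eta=\delta^{1/2}.
\]
Note that $\tau^\alpha=r$.

\begin{definition}[Good paths]
A path $X\in\mathcal S$ is \emph{$r$-good} if
\begin{enumerate}
\item[\rm(G1)] $|X(q)-X(p)|\le|q-p|^\alpha$ whenever $|q-p|\le2\eta$;
\item[\rm(G2)] $|X(q)-X(p)|>7r$ whenever $|q-p|\ge\delta$;
\item[\rm(G3)] $\operatorname{diam}X(I)>6\delta^{1/3}$ for every interval $I$ of length $\eta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:goodprob}
For small $r$, we have $\frg(X\text{ is not $r$-good})\le Cr^{d-4-\sigma(2+d/2)}$.
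\end{lemma}

\begin{proof}
Since $\alpha<\frac12$, Gaussian tails and dyadic chaining show that (G1) fails with probability smaller than any power of $r$. By the small ball estimate, (G3) fails with probability at most $C\eta^{-1}\exp(-c\eta\delta^{-2/3})$, which is also smaller than any power of $r$.

If (G1) holds and (G2) fails, there are $q,p\in\tau\mathbb Z\cap[0,1]$ with $|q-p|\ge\delta/2$ and $|X(q)-X(p)|\le9r$. This has probability at most $C\tau^{-2}(r/\sqrt\delta)^d$.
\end{proof}

\begin{lemma}[Stability of the labels]\label{le:labels}
Let $r$ be small, and let $X,X'$ be $r$-good with $\sfw_2(\iota(X),\iota(X'))\le r^{2+\sigma}$. Then
\[
|X(q)-X'(q')|\le3r\quad\Longrightarrow\quad|q-q'|\le2\eta,
\]
and $\sup|X-X'|\le3r+(2\eta)^\alpha$.
\end{lemma}

\begin{proof}
Say that $(q,q')$ is \emph{matched} if $|X(q)-X'(q')|\le3r$. The pair $(0,0)$ is matched. We first prove three facts, which also hold with $X$ and $X'$ exchanged.

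\smallskip
(a) \emph{Every $q'$ is matched with some $q$.} Otherwise, by (G1), $X'$ stays at distance more than $2r$ from the range of $X$ on an interval of length $\tau$. Then $\sfw_2^2(\iota(X),\iota(X'))\ge4r^2\tau>r^{4+2\sigma}$.

\smallskip
(b) \emph{If $(q,q')$ and $(p,p')$ are matched and $|q-p|\le\tau$, then $|q'-p'|<\delta$.} Indeed, (G1) gives $|X'(q')-X'(p')|\le7r$, and we apply (G2).

\smallskip
(c) \emph{If $(q,q')$ and $(p,p')$ are matched and $|q'-p'|\le\delta$, then $|q-p|<\eta$.} Join $q'$ to $p'$ monotonically by steps of length at most $\tau$. By (a) and (b), we can match these points with a chain from $q$ to $p$ whose steps are shorter than $\delta$. Every $s$ between $q$ and $p$ is within $\delta$ of that chain. By (G1) for both paths,
\[
|X(s)-X(q)|\le2\delta^\alpha+6r\le3\delta^{1/3}.
\]
The assertion follows from (G3).

\smallskip
Now let $(q,q')$ be matched, and let $(p,p')$ be matched with $p\le q-\eta$. We claim that $p'<q'$. Join $0$ to $p$ monotonically by steps of length at most $\tau$, and match these points with a chain from $0$ to $p'$. By (b) its steps are shorter than $\delta$, and by (c) it stays at distance more than $\delta$ from $q'$. So it never crosses $q'$, which proves the claim.

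An optimal coupling of $\iota(X)$ and $\iota(X')$ induces a coupling $(p,p')$ of two uniform variables on $[0,1]$. By Chebyshev's inequality, this pair is unmatched with probability at most $r^{2+2\sigma}\le\eta$. The claim then gives $q-\eta\le q'+\eta$. By symmetry $|q-q'|\le2\eta$. The uniform bound follows from (a) and (G1).
\end{proof}

\subsection{Conservation of the labels along test plans}

\begin{lemma}\label{le:testplan}
For every test plan $\pi$ and $\pi$-a.e.\ curve $\nu$, we have $\|X_{\nu_1}-X_{\nu_0}\|\le\int_0^1|\dot\nu_t|\,\d t$.
\end{lemma}

\begin{proof}
\underline{Step 1: two properties of almost every curve.}
Define $r_n$ by $r_n^{4+4\sigma}=2^{-n}$, and let $D_n=2^{-n}\mathbb Z\cap[0,1]$. For each $t$, the law of $X_t:=X_{\nu_t}$ under $\pi$ is at most $C\frg$. By Lemma \ref{le:goodprob}, the probability that $X_t$ fails to be $r_n$-good for some $t\in D_n$ is at most
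\[
C\,r_n^{\,d-8-\sigma(6+d/2)} .
\]
The exponent is positive for $d\ge9$. By the Borel--Cantelli lemma, almost every curve satisfies
\begin{equation}\label{eq:allgood}
X_t\text{ is $r_n$-good for all }t\in D_n\text{ and all large }n .
\end{equation}

Let $f(\rho)=1/(\rho\log(1/\rho))$ for $0<\rho<\frac12$, with $f(0)=\infty$ and $f=0$ on $[\frac12,\infty)$. Using the Green function of Brownian motion,
\[
\iiint f(|x-y|)^2\,\d\mu(x)\,\d\mu(y)\,\d\ttG(\mu)\le C\int_{\R^d}|z|^{2-d}f(|z|)^2\,\d z<\infty .
\]
Hence almost every curve also satisfies
\begin{equation}\label{eq:energy}
\int_0^1\!\!\iint f(|x-y|)^2\,\d\nu_t(x)\,\d\nu_t(y)\,\d t<\infty .
\end{equation}
Fix a curve with \eqref{eq:allgood}, \eqref{eq:energy} and $\int|\dot\nu_t|^2\d t<\infty$. By the superposition principle \cite[Theorems 8.2.1 and 8.3.1]{AGS08}, there is a probability measure $\Gamma$ on absolutely continuous paths $x:[0,1]\to\R^d$, with time marginals $\nu_t$, such that $\int|\dot x_t|^2\,\d\Gamma=|\dot\nu_t|^2$ for a.e.\ $t$.

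\smallskip\noindent\underline{Step 2: the labels are continuous in time.}
Let $s,t$ be consecutive points of $D_n$. For large $n$ we have $\sfw_2(\nu_s,\nu_t)\le C2^{-n/2}\le r_n^{2+\sigma}$. By Lemma \ref{le:labels}, $\sup|X_t-X_s|$ is bounded by a quantity which decays geometrically in $n$. By chaining, the restriction of $t\mapsto X_t$ to dyadic times extends to a continuous curve $(\bar X_t)$ in $C([0,1];\R^d)$.

For $\Gamma$-a.e.\ $x$ and all dyadic $t$, the label $\ell_t(x)=X_t^{-1}(x_t)$ is well defined. If $s,t$ are consecutive in $D_n$ and $n$ is large, depending on $x$, then $|x_t-x_s|\le C(x)2^{-n/2}\le3r_n$. Lemma \ref{le:labels} gives $|\ell_t(x)-\ell_s(x)|\le2r_n^{\sigma/2}$. So $t\mapsto\ell_t(x)$ also extends continuously, and
\begin{equation}\label{eq:param}
x_t=\bar X_t(\ell_t(x))\qquad\text{for all }t\in[0,1].
\end{equation}

\smallskip\noindent\underline{Step 3: the labels are constant.}
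By \eqref{eq:energy} and the Cauchy--Schwarz inequality, $\Gamma\otimes\Gamma$-a.e.\ pair $(x,y)$ satisfies
\[
x_0\ne y_0,\qquad\int_0^1f(|x_t-y_t|)\,|\dot x_t-\dot y_t|\,\d t<\infty .
\]
Since $f$ is not integrable at $0$, two such paths never meet. By \eqref{eq:param} their labels never coincide, so the order of the labels is preserved. Both $\ell_0$ and $\ell_1$ are uniformly distributed under $\Gamma$. Hence, for $\Gamma$-a.e.\ $x$,
\[
\ell_1(x)=\Gamma\{y:\ell_1(y)<\ell_1(x)\}=\Gamma\{y:\ell_0(y)<\ell_0(x)\}=\ell_0(x).
\]
It follows that $\|X_1-X_0\|^2=\int|x_1-x_0|^2\,\d\Gamma$, and Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
Let $F$ be a bounded Lipschitz function on $\cH$, and set $u(\mu)=F(X_\mu)$. By Lemma \ref{le:testplan} and Theorem \ref{thm:FSS}, $u\in\D$, and clearly $\hat u=F$ a.e. The image of the isometry $u\mapsto\hat u$ is therefore closed and dense in $\W$, so it equals $\W$.

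\smallskip\noindent\underline{Claim 1.}
The map $\iota$ identifies $\cE$ with the form $\frac12\int\|DF\|^2\d\frg$. The inverse covariance of $\frg$ is $-\partial_q^2$ with the stated boundary conditions. The diffusion of this form is thus the stated Ornstein--Uhlenbeck process.

\smallskip\noindent\underline{Claim 2.}
Let $Y=(1_{(0,1/2)}-1_{(1/2,1)})\,a$ for a unit vector $a\in\R^d$, so that $\iota(Y)=\iota(-Y)$. Let $u(\mu)$ be $\la X_\mu,Y\ra$ truncated to $[-1,1]$. Then $u\in\D$ and $|\nabla u|\le1$. The sets $A=\{u\le-\frac12\}$ and $B=\{u\ge\frac12\}$ therefore satisfy $\sfd(A,B)\ge1$.

Since $\frg$ has full support, $\iota(Y)$ belongs to both $S_A$ and $S_B$. Hence $u$ has no continuous representative. Moreover, the right-hand side of \eqref{eq:borel} vanishes, while the left-hand side is at most $-\frac12$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Random Fourier series]
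Let $Q=(0,1)^2$, and let $\xi_n$ be independent standard Gaussian vectors in $\R^d$. The law of
\[
X(q)=\sum_{n_1,n_2\ge1}|n|^{-3}\,\xi_n\sin(\pi n_1q_1)\sin(\pi n_2q_2)
\]
has full support in $W_0^{1,2}(Q;\R^d)$, so (S) holds for every $d$.
\end{example}

\begin{example}[Random $C^1$ maps]
For $d\ge2$, every nondegenerate Gaussian measure on $C^1([0,1]^d;\R^d)$ satisfies (S). By \cite[Section 6.3]{PS25} the corresponding LGGRM is super-regular. For this single reference measure we therefore have the Brenier theorem of \cite{PS25}, the logarithmic Sobolev inequality of \cite{RW24}, and the conclusions of Theorems \ref{thm:varadhan} and \ref{thm:main}.
\end{example}

\begin{example}[Berman's condition]
By \eqref{eq:berman}, condition (B) is equivalent to
\[
\iint\big(\det\Sigma(q,q')\big)^{-1/2}\,\d\M(q)\,\d\M(q')<\infty .
\]
It holds for fractional Brownian motion with Hurst index $H<1/d$. It is also the condition verified in \cite[Section 6.3]{PS25} for the multidimensional Karhunen--Lo\`eve and Walsh series considered there.
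\end{example}

\begin{example}[Gibbs perturbations]
If $V$ is a bounded Borel function, replacing $\ttG$ by a multiple of $e^{-V}\ttG$ changes neither $\D$ nor $|\nabla u|$. Theorems \ref{thm:varadhan} and \ref{thm:main} and Corollary \ref{cor:borel} therefore remain valid for these measures.
\end{example}

{\small
\begin{thebibliography}{AGS15}
\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem[AGS13]{AGS13} L.~Ambrosio, N.~Gigli, G.~Savar\'e, Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces, \emph{Rev. Mat. Iberoam.} 29 (2013).
\bibitem[AGS15]{AGS15} L.~Ambrosio, N.~Gigli, G.~Savar\'e, Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds, \emph{Ann. Probab.} 43 (2015).
\bibitem[BPS25]{BPS25} M.~Beiglb\"ock, G.~Pammer, S.~Schrott, A Brenier theorem on $(\cP_2(\ldots\cP_2(H)\ldots),\mathcal W_2)$ and applications to adapted transport, arXiv:2509.03506.
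\bibitem[Ber69]{Ber69} S.~M.~Berman, Local times and sample function properties of stationary Gaussian processes, \emph{Trans. Amer. Math. Soc.} 137 (1969).
\bibitem[Bog98]{Bog98} V.~I.~Bogachev, \emph{Gaussian measures}, Amer. Math. Soc., 1998.
\bibitem[BG03]{BG03} Y.~Brenier, W.~Gangbo, $L^p$ approximation of maps by diffeomorphisms, \emph{Calc. Var. Partial Differential Equations} 16 (2003).
\bibitem[DP06]{DP06} G.~Da Prato, \emph{An introduction to infinite-dimensional analysis}, Springer, 2006.
\bibitem[DS20]{DS20} L.~Dello Schiavo, A Rademacher-type theorem on $L^2$-Wasserstein spaces over closed Riemannian manifolds, \emph{J. Funct. Anal.} 278 (2020).
\bibitem[DS22]{DS22} L.~Dello Schiavo, The Dirichlet--Ferguson diffusion on the space of probability measures over a closed Riemannian manifold, \emph{Ann. Probab.} 50 (2022).
\bibitem[ES93]{ES93} O.~Enchev, D.~W.~Stroock, Rademacher's theorem for Wiener functionals, \emph{Ann. Probab.} 21 (1993).
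\bibitem[FSS23]{FSS23} M.~Fornasier, G.~Savar\'e, G.~E.~Sodini, Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces, \emph{J. Funct. Anal.} 285 (2023).
\bibitem[FOT11]{FOT11} M.~Fukushima, Y.~Oshima, M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.
\bibitem[GW26]{GW26} M.~Grothaus, S.~Wittmann, The Ornstein--Uhlenbeck process on $\cP_2$ with a volatility operator, arXiv:2606.14917.
\bibitem[HR03]{HR03} M.~Hino, J.~A.~Ram\'irez, Small-time Gaussian behavior of symmetric diffusion semigroups, \emph{Ann. Probab.} 31 (2003).
\bibitem[KvR19]{KvR19} V.~Konarovskyi, M.-K.~von Renesse, Modified massive Arratia flow and Wasserstein diffusion, \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem[MT02]{MT02} C.~Mueller, R.~Tribe, Hitting properties of a random string, \emph{Electron. J. Probab.} 7 (2002).
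\bibitem[Pi26]{Pi26} A.~Pinzi, Optimal transport between laws of random probability measures and the strict Monge problem, arXiv:2605.01816.
\bibitem[PS25]{PS25} A.~Pinzi, G.~Savar\'e, Totally convex functions, $L^2$-optimal transport for laws of random measures, and solution to the Monge problem, arXiv:2509.01768.
\bibitem[RW24]{RW24} P.~Ren, F.-Y.~Wang, Ornstein--Uhlenbeck type processes on Wasserstein spaces, \emph{Stochastic Process. Appl.} 172 (2024).
\bibitem[vRS09]{vRS09} M.-K.~von Renesse, K.-T.~Sturm, Entropic measure and Wasserstein diffusion, \emph{Ann. Probab.} 37 (2009).
\bibitem[RS95]{RS95} M.~R\"ockner, B.~Schmuland, Quasi-regular Dirichlet forms: examples and counterexamples, \emph{Canad. J. Math.} 47 (1995).
\bibitem[St24]{St24} K.-T.~Sturm, Wasserstein diffusion on multidimensional spaces, preprint, 2024.
\end{thebibliography}
}
\end{document}
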